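\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Hardy inequality and Riesz transform of Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Delta+\V$ be a Schr\"odinger operator on a complete manifold, having a zero-energy solution $h$ bounded between two positive constants. For each $p>2$, we prove that $d(\Delta+\V)^{-1/2}$ is bounded on $L^p$ if and only if $d\Delta^{-1/2}$ is bounded on $L^p$ and the Hardy inequality $\|u\,dh\|_p\leq C\|du\|_p$ holds. This is shown on an arbitrary manifold if $\V$ is in the Kato class at infinity, and for every such operator if the manifold is doubling with Gaussian upper estimates. An example shows that the two restrictions cannot be dropped simultaneously.
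\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the set of exponents $p$ for which the Riesz transform with potential $d(\Delta+\V)^{-1/2}$, on a complete manifold $M$, is bounded on $L^p$. For $p\leq2$, the geometry of $M$ is now known to be irrelevant when $\V=0$. Building on the obstacle method of Ouyang, Spector and Stockdale \cite{OSS}, Chen, Jiang, Li and Li \cite{CJLL} have removed all hypotheses from the weak type $(1,1)$ theorem of Coulhon and Duong \cite{CDu}; see \cite{O} for magnetic Schr\"odinger operators. For $p>2$, both the geometry and the potential matter. Sufficient conditions are due to Shen \cite{Sh} and Auscher and Ben Ali \cite{AB} for reverse H\"older potentials, and to Assaad and Ouhabaz \cite{AO} for potentials that may change sign. Guillarmou and Hassell \cite{GuH} found the exact range on asymptotically conic manifolds, and Chen, Magniez and Ouhabaz \cite{CMO} gave an obstruction under doubling and Poincar\'e inequalities.

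The most general sharp result that we know of is Devyver's \cite[Theorem 7.8]{Dev}. It says that the range is $(1,\kappa)$, where $\kappa$ is the parabolic dimension of $M$, under the following assumptions. The manifold is doubling, and has Gaussian upper estimates and local Poincar\'e inequalities; it is $\kappa$-parabolic, $\kappa>2$, and the capacities of its balls obey a uniform lower bound; $d\Delta^{-1/2}$ is bounded on $L^{p_0}$ for some $p_0$ beyond the doubling dimension; and $\V\not\equiv0$ is subcritical and lies in two weighted Lebesgue spaces. Such a potential belongs to the Kato class at infinity $K^\infty(M)$, and there is a solution $h\sim1$ of $(\Delta+\V)h=0$.

We replace this list by a necessary and sufficient condition, valid at each single exponent. Assume only that a solution $h\sim1$ exists. Our main result (Theorem \ref{main}) is that for every $p>2$,
\begin{equation}\label{equiv}
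d(\Delta+\V)^{-1/2}\mbox{ is bounded on }L^p
\iff
\left\{\begin{array}{l}
d\Delta^{-1/2}\mbox{ is bounded on }L^p,\\
\|u\,dh\|_p\lesssim\|du\|_p\mbox{ on }C_0^\infty(M),
\end{array}\right.
\end{equation}
in each of two situations. In the first one, $\V\in K^\infty(M)$ and there is {\em no assumption on the geometry}. In the second one, $M$ is doubling with Gaussian upper estimates and there is {\em no decay assumption on the potential}. For instance, if $M$ is any non-parabolic manifold and $\V\not\equiv0$ is subcritical, bounded and compactly supported, then $d(\Delta+\V)^{-1/2}$ is bounded on $L^p$ exactly when $d\Delta^{-1/2}$ is and $M$ is $p$-hyperbolic. Devyver's theorem follows as well, with the hypothesis on $d\Delta^{-1/2}$ reduced to a necessary one (Remark \ref{recover}).

One would like \eqref{equiv} to hold on every manifold and for every potential having a solution $h\sim1$. We show that this is false: both implications fail on surfaces of bounded curvature, for potentials with $\|\Delta^{-1}|\V|\|_\infty$ arbitrarily small (Theorem \ref{counter}). What survives in that generality is a criterion involving the positive operator $|dh|(\Delta+\V)^{-1/2}$ (Theorem \ref{compare}). Operators with no solution $h\sim1$, such as those with an inverse square potential, are not treated here.

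The use of the $h$-transform comes from \cite{Dev}, where the Hardy inequality in \eqref{equiv} already appears, under stronger hypotheses, as a step towards $p$-hyperbolicity. The new part is the comparison of $\Delta$ with the weighted Laplacian of the measure $h^2\mu$. The perturbation theorems of Coulhon and Dungey \cite{CD} and Jiang and Lin \cite{JL} would require a quantitative decay of $h-1$, a heat kernel bound and a bound for the local Riesz transform. We use instead a bilinear estimate for two Poisson semigroups, and an index argument. The latter also shows that for $\V\in K^\infty(M)$, the alternative inequality of \cite[Theorem 7.1]{Dev} is {\em equivalent} to the boundedness of $d\Delta^{-1/2}$, on every manifold (Theorem \ref{alternative}).

\medskip

The article is organized as follows. Section 2 describes the setting. Section 3 contains the comparison result, and Section 4 relates Hardy inequalities to the operator $\Delta^{-1/2}$. Sections 5 and 6 deal with Green-bounded potentials and with the Kato class. These results are combined in Section 7, and the counterexample is built in Section 8.

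\section{Preliminaries}

{\em Notation:} $A\lesssim B$ means $A\leq CB$ for a constant $C$, and $A\sim B$ means $A\lesssim B\lesssim A$. Functions are real-valued, norms may be infinite, and equations are understood weakly in $W^{1,2}_\loc$.

\medskip

{\em Convention:} Laplacians are non-negative. Throughout, $2<p<\infty$ and $q=\frac{p}{p-1}$.

\subsection{The Laplacian and its Riesz transform}

Let $M$ be a complete, connected, non-compact Riemannian manifold of dimension $N\geq2$, and $\mu$ a measure of infinite mass with a continuous positive density. (The mass is automatically infinite if $M$ is non-parabolic or doubling.) We write $\int$ for $\int_M\cdot\,d\mu$. We fix an exhaustion $\{\Omega_n\}_{n\geq0}$ by smooth, relatively compact domains, and set $\Omega_n^*=M\setminus\Omega_n$. By completeness, there are cut-off functions $\eta_n\in C_0^\infty$ with $0\leq\eta_n\leq1$, $\eta_n\to1$ and $\|d\eta_n\|_\infty\to0$. Thus $C_0^\infty$ is dense in $W^{1,r}$ and in $W^{1,2}\cap W^{1,r}$, for $1<r<\infty$.

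Let $\Delta=d^*d$ be the operator of the form $\int|du|^2$ on $W^{1,2}$; it is injective. Its Poisson semigroup
\begin{equation}\label{subord}
P_y=e^{-y\Delta^{1/2}}=\frac{y}{2\sqrt\pi}\int_0^\infty e^{-y^2/4t}e^{-t\Delta}\,\frac{dt}{t^{3/2}}
\end{equation}
is sub-Markovian. The maximal function $f^*=\sup_{T>0}\frac1T\int_0^Te^{-t\Delta}|f|\,dt$ is of weak type $(1,1)$ and bounded on $L^r$ for $r>1$, and $\sup_yP_y|f|\lesssim f^*$ (see \cite{St}). If $f\in L^2\cap L^r$, $1<r<\infty$, then
\begin{equation}\label{trunc}
u_Y=\int_0^YP_yf\,dy\in W^{1,2}\cap L^r,\qquad
\Delta^{1/2}u_Y=f-P_Yf\underset{Y\to\infty}{\longrightarrow}f\ \mbox{ in }L^2\cap L^r.
\end{equation}
For $f\geq0$ we define, with values in $[0,\infty]$,
$$\Delta^{-1/2}f=\int_0^\infty P_yf\,dy=\int_0^\infty e^{-t\Delta}f\,\frac{dt}{\sqrt{\pi t}},\qquad
Gf=\int_0^\infty e^{-t\Delta}f\,dt,$$
so that $G=\Delta^{-1/2}\Delta^{-1/2}$. For $u\in W^{1,2}$ one has $|u|\leq\Delta^{-1/2}|\Delta^{1/2}u|$. Together with \eqref{trunc}, this shows that for a function $b\geq0$, the operator $b\Delta^{-1/2}$ is bounded on $L^r$ if and only if $\|bu\|_r\lesssim\|\Delta^{1/2}u\|_r$ on $W^{1,2}$.

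The Riesz transform $R=d\Delta^{-1/2}$ is an $L^2$ isometry, $\Delta^{1/2}=R^*d$, and $\Pi=RR^*$ is the orthogonal projection onto the closure of $dW^{1,2}$. We shall use the following case of \cite[Theorem 5.1]{CJLL}.

\begin{Thm}[Chen, Jiang, Li, Li]\label{CJLL}
The operator $R$ is of weak type $(1,1)$, and bounded on $L^r$ for $1<r\leq2$.
\end{Thm}

By duality,
\begin{equation}\label{RR}
\|\Delta^{1/2}u\|_p\lesssim\|du\|_p,\qquad\forall u\in W^{1,2}.
\end{equation}
The next lemma is a form of the link between $R$ and $\Pi$ exploited in \cite{AC}.

\begin{Lem}\label{duality}
Assume that $R$ is bounded on $L^p$, and let $r\in\{p,q\}$.
\begin{enumerate}
\item[(i)] $R$, $R^*$ and $\Pi$ are bounded on $L^r$, and $\|\Delta^{1/2}u\|_r\sim\|du\|_r$ on $W^{1,2}$.
\item[(ii)] If $f\in L^2\cap L^r$, then $Rf$ lies in the closure of $dC_0^\infty$ in $L^2\cap L^r$.
\item[(iii)] If $w\in L^2\cap W^{1,2}_\loc$ and $dw\in L^2+L^p$, then
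$$\|dw\|_p\lesssim\sup\Big\{\int dw\cdot d\psi\,:\,\psi\in C_0^\infty,\ \|d\psi\|_q\leq1\Big\}.$$
\end{enumerate}
\end{Lem}

\begin{proof}
(i) follows from Theorem \ref{CJLL} and duality. For (ii), the functions $u_Y$ of \eqref{trunc} lie in $W^{1,2}\cap W^{1,r}$, and $du_Y\to Rf$. For (iii), let $\omega$ be a bounded $1$-form with compact support. The form $\omega-\Pi\omega\in L^2\cap L^q$ is orthogonal to $d(\eta_nw)$, and letting $n\to\infty$ gives $\int dw\cdot\omega=\int dw\cdot\Pi\omega$. It remains to apply (ii) to $f=R^*\omega$, and to use $\|\Pi\omega\|_q\lesssim\|\omega\|_q$.
\end{proof}

Let $V(x,r)=\mu(B(x,r))$, and let $p_t$ be the heat kernel. The following two conditions are assumed only where this is stated:
\begin{equation}\label{D}\tag{$D$}
V(x,r)\lesssim(r/\rho)^\nu\,V(x,\rho),\qquad\forall x\in M,\ r\geq\rho>0,
\end{equation}
for some $\nu>0$, and
\begin{equation}\label{UE}\tag{$UE$}
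p_t(x,z)\lesssim V(x,\sqrt t)^{-1}e^{-cd^2(x,z)/t},\qquad\forall x,z\in M,\ t>0.
\end{equation}
Together they amount to the relative Faber-Krahn inequality \cite{G,BCS}, so they persist when $\mu$ is multiplied by a function $\sim1$.

\subsection{Hardy inequalities}

For a function $b\geq0$, consider the inequality
\begin{equation}\label{Hp}\tag{$H_p$}
\|bu\|_p\lesssim\|du\|_p,\qquad\forall u\in C_0^\infty.
\end{equation}
By Fatou's lemma it extends to $W^{1,p}$, and then by truncation to every $u\in L^2\cap W^{1,2}_\loc$. The manifold is {\em $p$-parabolic} if for every compact set $K$ there are $\eta\in C_0^\infty$ equal to $1$ on $K$, with $\|d\eta\|_p$ arbitrarily small. In that case \eqref{Hp} forces $b=0$. Otherwise $M$ is {\em $p$-hyperbolic}, and \eqref{Hp} holds with $b=\one_K$ for every compact $K$ (see \cite{T}). As usual, $\mathrm{Cap}_p(U)$ is the infimum of $\|du\|_p^p$ over compactly supported Lipschitz functions with $u\geq1$ on $U$.

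\subsection{Potentials and $h$-transform}

As in \cite{Dev}, a {\em potential} is a function in $L^s_\loc$ for some $s>N/2$. A potential $\V$ is {\em Green-bounded} if $G|\V|\in L^\infty$. It belongs to $K^\infty(M)$ if moreover $\|G(\one_{\Omega_n^*}|\V|)\|_\infty\to0$.

We recall three standard facts. If $W$ is Green-bounded, then $\Delta GW=W$. If $k\geq0$ and $\Delta k\geq W\geq0$, then $GW\leq k$. If $g$ is bounded and $\Delta g\in L^s_\loc$, $s>N/2$, then $g\in W^{1,2s}_\loc$; hence $g$ is continuous, $|dg|^2$ is a potential, and multiplication by $g$ preserves $W^{1,2}_\loc$.

\begin{Def}
A potential $\V$ is {\em admissible} if there is $h\sim1$ such that $(\Delta+\V)h=0$. We then fix any such $h$.
\end{Def}

Recall that $\V$ is {\em subcritical} if $\Delta+\V$ has a positive Green function. By \cite[Theorem 3.2]{Dev}, on a non-parabolic manifold, a subcritical, Green-bounded potential with $\lim_n\|G(\one_{\Omega_n^*}\V_-)\|_\infty<1$ is admissible. This covers all subcritical $\V\in K^\infty(M)$.

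Let $\V$ be admissible, and let $L$ be the Laplacian of $(M,h^2\mu)$. Since $\int(|du|^2+\V u^2)=\int h^2|d(u/h)|^2$ on $C_0^\infty$, the self-adjoint operator $H=\Delta+\V$ defined by closing this form is
$$H=hLh^{-1}.$$
We say that $dH^{-1/2}$ is bounded on $L^r$ if $\|du\|_r\lesssim\|H^{1/2}u\|_r$ on the form domain $hW^{1,2}$. Everything said above about $\Delta$ applies to $L$. Moreover, the situation is {\em symmetric}: $(L-\V)h^{-1}=0$, and the weighted Laplacian obtained from $L$ and $h^{-1}$ is $\Delta$.

\section{A comparison result for Riesz transforms}

In this section $M$ is arbitrary, $\V$ is any admissible potential, and $b=|dh|$.

\begin{Thm}\label{compare}
The following are equivalent:
\begin{enumerate}
\item[(i)] $d\Delta^{-1/2}$ and $dH^{-1/2}$ are bounded on $L^p$.
\item[(ii)] $d\Delta^{-1/2}$ and $bH^{-1/2}$ are bounded on $L^p$.
\item[(iii)] $dH^{-1/2}$ and $b\Delta^{-1/2}$ are bounded on $L^p$.
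\end{enumerate}
\end{Thm}

Notice that $bH^{-1/2}$ is bounded on $L^p$ if and only if $bL^{-1/2}$ is. The proof rests on two lemmas.

\begin{Lem}\label{necessary}
If one of $dH^{-1/2}$, $bH^{-1/2}$, $b\Delta^{-1/2}$ is bounded on $L^p$, then $b$ satisfies \eqref{Hp}. If $b$ satisfies \eqref{Hp}, then $dH^{-1/2}$ is bounded on $L^p$ if and only if $dL^{-1/2}$ is.
\end{Lem}

\begin{proof}
If $dH^{-1/2}$ is bounded and $v\in C_0^\infty$, then \eqref{RR} for $L$ gives
$$\|d(hv)\|_p\lesssim\|hL^{1/2}v\|_p\lesssim\|dv\|_p,$$
whence $\|v\,dh\|_p\lesssim\|dv\|_p$. The other two cases are immediate from \eqref{RR} for $L$ and for $\Delta$. Finally, \eqref{Hp} applied to $v$ and to $hv$ yields $\|d(hv)\|_p\sim\|dv\|_p$ for all $v\in W^{1,2}$, which is the last assertion.
\end{proof}

\begin{Lem}\label{key}
If $b\Delta^{-1/2}$ and $bL^{-1/2}$ are bounded on $L^p$, then
\begin{equation}\label{roots}
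\|L^{1/2}u\|_q\lesssim\|\Delta^{1/2}u\|_q,\qquad\forall u\in W^{1,2}.
\end{equation}
\end{Lem}

We postpone the proof of Lemma \ref{key}.

\begin{proof}[Proof of Theorem \ref{compare}]
By Lemma \ref{necessary}, each of the three conditions implies \eqref{Hp}. Hence (i) implies (ii) and (iii).

Assume (ii). By \eqref{Hp}, $b\Delta^{-1/2}$ is bounded on $L^p$ too. Lemmas \ref{key} and \ref{duality}(i) give $\|L^{1/2}\psi\|_q\lesssim\|d\psi\|_q$ for $\psi\in C_0^\infty$. Let $v\in W^{1,2}$ with $L^{1/2}v\in L^p$. Then $\|bv\|_p\lesssim\|L^{1/2}v\|_p$, so that $d(h^2v)\in L^2+L^p$ and
$$\int d(h^2v)\cdot d\psi=\int h^2L^{1/2}v\,L^{1/2}\psi+2\int hv\,dh\cdot d\psi\lesssim\|L^{1/2}v\|_p\|d\psi\|_q.$$
By Lemma \ref{duality}(iii),
$$\|dv\|_p\lesssim\|d(h^2v)\|_p+\|bv\|_p\lesssim\|L^{1/2}v\|_p.$$
Thus $dL^{-1/2}$ is bounded on $L^p$, and (i) follows from Lemma \ref{necessary}.

Under (iii), $dL^{-1/2}$ and $b\Delta^{-1/2}$ are bounded on $L^p$. The same argument, with $\Delta$ and $L$ exchanged, shows that $d\Delta^{-1/2}$ is bounded on $L^p$.
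\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
In the first three steps, $0\leq g\in L^2\cap L^q$ and $g_y=P_yg$.

\medskip

\noindent{\em Step 1: a square function.} Let
$$S^2=\int_0^\infty y\,|dg_y|^2g_y^{q-2}\,dy,$$
the integrand being $0$ where $g_y=0$. We recall Stein's argument \cite{St} for
\begin{equation}\label{square}
\|S\|_2^2\lesssim\|g\|_q^q.
\end{equation}
For $\delta>0$, let $\Theta(t)=(t+\delta)^q-\delta^q-q\delta^{q-1}t$. On $[0,\infty)$, $\Theta''$ is positive and bounded, and $0\leq\Theta(t)\leq t^q$. As $\partial_y^2g_y=\Delta g_y$, the function $\phi(y)=\int\Theta(g_y)$ satisfies
$$\phi''(y)=\int\Theta''(g_y)\big(|\partial_yg_y|^2+|dg_y|^2\big).$$
It is convex with values in $[0,\|g\|_q^q]$, hence $\int_0^\infty y\phi''(y)\,dy\leq\|g\|_q^q$. Letting $\delta\to0$ gives \eqref{square}.

\medskip

\noindent{\em Step 2: decay of $g_y$ beyond the scale $1/b$.} We claim that there are $\gamma>0$, depending only on $p$, and a function $m$ such that
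\begin{equation}\label{decay}
g_y\lesssim(1+by)^{-\gamma}m\quad\mbox{for all }y>0,\qquad\|m\|_q\lesssim\|g\|_q.
\end{equation}
For $k\geq0$, \eqref{subord} shows that $y^{-1}P_yk$ is non-increasing in $y$. Therefore
$$yP_yk\leq2\int_0^yP_zk\,dz\leq2\Delta^{-1/2}k.$$
Fix $\sigma\in(1,q)$, and define $\gamma\in(0,1)$ by $\gamma\frac qp+(1-\gamma)\sigma=1$. Let $k=g^{q/p}\in L^p$ and $l=g^\sigma\in L^{q/\sigma}$. By H\"older's inequality, $g_y\leq(P_yk)^\gamma(P_yl)^{1-\gamma}$. So the pointwise bound in \eqref{decay} holds with
$$m=(k^*+b\Delta^{-1/2}k)^\gamma(l^*)^{1-\gamma}.$$
By H\"older's inequality and the hypothesis, $\|m\|_q\lesssim\|k\|_p^\gamma\|l\|_{q/\sigma}^{1-\gamma}=\|g\|_q$.

\medskip

\noindent{\em Step 3: a bilinear estimate.} Let $f$ be bounded with compact support, and set
$$\Phi_y=e^{-yL^{1/2}}f,\qquad F=\sup_y|\Phi_y|+bL^{-1/2}|f|.$$
Then $\|F\|_p\lesssim\|f\|_p$, and $b\int_0^y|\Phi_z|\,dz\leq\min(by,1)F$. By Cauchy-Schwarz and \eqref{decay}, almost everywhere on $M$,
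\begin{align*}
\int_0^\infty b|\Phi_z|\int_z^\infty|dg_y|\,dy\,dz
&\leq F\int_0^\infty\min(by,1)|dg_y|\,dy\\
&\lesssim FSm^{1-\frac q2}\Big(\int_0^\infty\frac{\min(by,1)^2}{(1+by)^{\gamma(2-q)}}\,\frac{dy}{y}\Big)^{1/2}.
\end{align*}
The last integral vanishes where $b=0$, and is a finite constant where $b>0$. Since $\frac1p+\frac12+(\frac1q-\frac12)=1$, we obtain from \eqref{square} and \eqref{decay} that
\begin{equation}\label{bilinear}
\int_M\int_0^\infty b|\Phi_z|\int_z^\infty|dP_yg|\,dy\,dz\,d\mu\lesssim\|f\|_p\|g\|_q.
\end{equation}
Writing $g=g_+-g_-$ extends \eqref{bilinear} to all $g\in L^2\cap L^q$.

\medskip

\noindent{\em Step 4: conclusion.} Let $u\in W^{1,2}$ with $g=\Delta^{1/2}u\in L^q$, and $U_y=P_yu$. Since $dU_z=\int_z^\infty dP_yg\,dy$, \eqref{bilinear} gives
\begin{equation}\label{absolute}
\int_0^\infty\!\!\int b|\Phi_y||dU_y|\,dy\lesssim\|f\|_p\|g\|_q.
\end{equation}
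Consider
$$E(y)=\int h^2(\Phi_y\partial_yU_y-U_y\partial_y\Phi_y)=\int h^2\Phi_y\,(L^{1/2}-\Delta^{1/2})U_y.$$
This function is continuous on $[0,\infty)$, smooth on $(0,\infty)$, and tends to $0$ at infinity. For almost every $y$,
$$E'(y)=\int h^2(\Phi_y\Delta U_y-U_yL\Phi_y)=2\int h\Phi_y\,dh\cdot dU_y.$$
The integration by parts is justified by testing $\Delta U_y$ against $\eta_nh^2\Phi_y\in W^{1,2}$, since the last integrand is integrable by \eqref{absolute}. Hence
$$\Big|\int h^2f\,(L^{1/2}u-\Delta^{1/2}u)\Big|=|E(0)|\lesssim\|f\|_p\|g\|_q,$$
and \eqref{roots} follows.
\end{proof}

\section{A criterion for the Hardy inequality}

By \eqref{RR}, the boundedness of $b\Delta^{-1/2}$ on $L^p$ always implies \eqref{Hp}. We now prove the converse under Gaussian estimates. The proof adapts the sharp function approach \cite{Ad} to the inequality of Muckenhoupt and Wheeden \cite{MW}.

\begin{Pro}\label{hardy_pot}
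Assume \eqref{D} and \eqref{UE}. If $b\geq0$ satisfies \eqref{Hp}, then $b\Delta^{-1/2}$ is bounded on $L^p$.
\end{Pro}

\begin{proof}
Let $0\leq g\in L^q$ have compact support, and let $\phi=bg$; it is integrable because $b\in L^p_\loc$. By duality, we have to show that $\|\Delta^{-1/2}\phi\|_q\lesssim\|g\|_q$.

By \eqref{Hp} and the Hahn-Banach theorem, there is a $1$-form $F$ with $\|F\|_q\lesssim\|g\|_q$, such that $\int\phi u=\int F\cdot du$ for all compactly supported Lipschitz $u$. Let
$$\theta_r(x,z)=\min\big(1,(2-d(x,z)/r)_+\big).$$
The choice $u=\theta_r(x,\cdot)$ gives
\begin{equation}\label{balls}
r\int_{B(x,r)}\phi\leq\int_{B(x,2r)}|F|.
\end{equation}
For $\varepsilon\in(0,1)$, define the bounded, compactly supported function
$$J_\varepsilon(x)=\int_\varepsilon^{1/\varepsilon}\!\!\int_M\frac{\theta_r(x,z)}{V(z,r)}\,\phi(z)\,d\mu(z)\,dr.$$
By \eqref{D} and \eqref{UE}, the kernel of $\Delta^{-1/2}$ is $\lesssim\int_{d(x,z)}^\infty V(z,r)^{-1}dr$. Hence $\Delta^{-1/2}\phi\lesssim\sup_\varepsilon J_\varepsilon$.

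Let $B=B(x_0,\rho)$ and $m=\inf_B\mathcal M|F|$, where $\mathcal M$ is the uncentered Hardy-Littlewood maximal operator. By \eqref{D} and \eqref{balls}, the part $r\leq\rho$ of $J_\varepsilon$ has mean value on $B$ at most
$$\frac{C\rho}{\mu(B)}\int_{B(x_0,3\rho)}\phi\lesssim m.$$
The part $r>\rho$ has oscillation on $B$ at most
$$C\int_\rho^\infty\frac\rho r\,\frac1{V(x_0,r)}\Big(\int_{B(x_0,3r)}\phi\Big)dr\lesssim m\int_\rho^\infty\frac{\rho\,dr}{r^2}=m.$$
Thus the sharp maximal function satisfies $J_\varepsilon^\sharp\lesssim\mathcal M|F|$. On a doubling space of infinite measure, the Fefferman-Stein inequality $\|J\|_q\lesssim\|J^\sharp\|_q$ holds for bounded, compactly supported $J$ (see e.g. \cite{PS}). Therefore $\|J_\varepsilon\|_q\lesssim\|g\|_q$, and we let $\varepsilon\to0$.
\end{proof}

\section{Green-bounded potentials}

Here $M$ is again arbitrary. For Green-bounded potentials, there is no obstruction below $2$, and the Hardy inequality for $|dh|$ can be expressed in terms of $\V$ alone.

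\begin{Thm}\label{green}
Let $\V$ be admissible and Green-bounded.
\begin{enumerate}
\item[(i)] $dH^{-1/2}$ is of weak type $(1,1)$, and bounded on $L^r$ for $1<r\leq2$.
\item[(ii)] The form domain of $H$ is $W^{1,2}$, and $\|H^{1/2}u\|_q\lesssim\|\Delta^{1/2}u\|_q$ on it.
\item[(iii)] Assume that $d\Delta^{-1/2}$ is bounded on $L^p$. Then \eqref{Hp} for $b=|dh|$, \eqref{Hp} for $b=|dG\V|$, and the inequality
\begin{equation}\label{Fp}\tag{$F_p$}
\Big|\int\V u\psi\Big|\lesssim\|du\|_p\|d\psi\|_q,\qquad\forall u,\psi\in C_0^\infty,
\end{equation}
are equivalent. They hold if $|\V|^{1/2}$ satisfies \eqref{Hp}.
\end{enumerate}
\end{Thm}

\begin{Rem}
For $\V\geq0$ on $\R^n$, the $L^1$ estimate behind (ii) is due to Dziuba\'nski and Zienkiewicz \cite{DZ}. Part (iii) is an $L^p$ analog of the form boundedness criterion of Maz'ya and Verbitsky \cite{MV}.
\end{Rem}

\begin{Lem}\label{tools}
Let $W\geq0$ be a Green-bounded potential.
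\begin{enumerate}
\item[(a)] $W^{1/2}\Delta^{-1/2}$ is of weak type $(1,1)$. For $1<r\leq2$, its norm on $L^r$ is at most $C_r\|GW\|_\infty^{1/2}$.
\item[(b)] If $g$ is bounded and $\Delta g$ is Green-bounded, then
$$\|G|dg|^2\|_\infty\leq\|g\|_\infty^2+\|g\|_\infty\|G|\Delta g|\|_\infty.$$
\item[(c)] If $\V$ is admissible and Green-bounded, then the Green operator $G_L$ of $L$ satisfies $\|G_LW\|_\infty\leq C\|GW\|_\infty$, with $C$ independent of $W$.
\end{enumerate}
\end{Lem}

\begin{proof}
We may assume that $\|GW\|_\infty=1$.

(a) The positive function $k=GW$ satisfies $\Delta k\geq Wk$. Testing against $u^2/k$, $u\in C_0^\infty$, gives $\int Wu^2\leq\int|du|^2$, which is the $L^2$ bound. Let $f\geq0$. Splitting the time integral at $T$ as in \cite{Hed}, we get
$$\Delta^{-1/2}f\lesssim T^{1/2}f^*+T^{-1/2}Gf.$$
The choice $T=1/W(x)$ yields $W^{1/2}\Delta^{-1/2}f\lesssim f^*+WGf$. Since $\|WGf\|_1=\int fGW\leq\|f\|_1$, the weak type estimate follows, and we interpolate.

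(b) The function $k=\frac12(\|g\|_\infty^2-g^2)+\|g\|_\infty G|\Delta g|$ is non-negative, and $\Delta k\geq|dg|^2$.

(c) Let $w=\log h$ and $k=G(W+|dw|^2)$. By (b) with $g=h$, $k$ is bounded independently of $W$. Since $Lk=\Delta k-2dw\cdot dk$,
$$L(1-e^{-k})=e^{-k}\big(W+|dw-dk|^2\big)\geq e^{-\|k\|_\infty}W.$$
Hence $G_LW\leq e^{\|k\|_\infty}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{green}]
(i) By Lemma \ref{tools}, $|dh|^2$ is Green-bounded for $\Delta$ and for $L$. Write
$$dH^{-1/2}(hf)=h\,dL^{-1/2}f+(L^{-1/2}f)\,dh,$$
and apply Theorem \ref{CJLL} and Lemma \ref{tools}(a) to $L$.

(ii) By Lemma \ref{tools}, $\int(|dh|^2+|\V|)u^2\lesssim\int|du|^2$ on $W^{1,2}$. Hence $hW^{1,2}=W^{1,2}$, the form of $H$ equals $\int(|du|^2+\V u^2)$ on this space, and $H^{1/2}\Delta^{-1/2}$ is bounded on $L^2$.

Let $u\in W^{1,2}$ and $U_y=P_yu$. Let $f$ be bounded with compact support, and $\Phi_y=e^{-yH^{1/2}}f$. Since $h\sim1$, $\|\Phi_y\|_\infty\lesssim\|f\|_\infty$. The function $\int\Phi_y(H^{1/2}-\Delta^{1/2})U_y$ tends to $0$ at infinity, and its derivative is $-\int\V\Phi_yU_y$. As $\int_0^\infty|U_y|\,dy\leq G|\Delta^{1/2}u|$,
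$$\Big|\int f\,(H^{1/2}-\Delta^{1/2})u\Big|\lesssim\|f\|_\infty\int|\V|\,G|\Delta^{1/2}u|\lesssim\|f\|_\infty\|\Delta^{1/2}u\|_1.$$
So $\|H^{1/2}u\|_1\lesssim\|\Delta^{1/2}u\|_1$. Given $g\in L^1\cap L^2$, take $u=\int_0^YP_yg\,dy$ and let $Y\to\infty$. By Fatou's lemma, $\|H^{1/2}\Delta^{-1/2}g\|_1\lesssim\|g\|_1$, and (ii) follows by interpolation.

(iii) Let $g$ be bounded, with $\Delta g$ Green-bounded. By Lemmas \ref{tools} and \ref{duality}(i),
\begin{equation}\label{Hq}
\|\psi\,dg\|_q\lesssim\|d\psi\|_q,\qquad\forall\psi\in W^{1,2},
\end{equation}
where the constant depends on $g$ only through bounds for $\|g\|_\infty$ and $\|G|\Delta g|\|_\infty$. For $u,\psi\in C_0^\infty$, one has the identity
\begin{equation}\label{ident}
\int d(gu)\cdot d\psi=\int(\Delta g)u\psi+\int(g\,d\psi-\psi\,dg)\cdot du.
\end{equation}
By \eqref{Hq}, the last term is $O(\|du\|_p\|d\psi\|_q)$. Now \eqref{Hp} for $|dg|$ means that $\|d(gu)\|_p\lesssim\|du\|_p$. By \eqref{ident} and Lemma \ref{duality}(iii), this holds if and only if the potential $\Delta g$ satisfies \eqref{Fp}.

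We apply this to $g=G\V$ and to $g=h$. It remains to see that $\V$ satisfies \eqref{Fp} if and only if $h\V$ does. This is so because \eqref{Fp} extends by mollification to continuous, compactly supported $\psi\in W^{1,2}$, and $\|d(h^{\pm1}\psi)\|_q\lesssim\|d\psi\|_q$ by \eqref{Hq}. The last assertion follows from H\"older's inequality, since $\||\V|^{1/2}\psi\|_q\lesssim\|d\psi\|_q$ by Lemmas \ref{tools}(a) and \ref{duality}(i).
\end{proof}

\section{Potentials in the Kato class at infinity}

The next theorem involves neither a geometric assumption nor a Hardy inequality.

\begin{Thm}\label{alternative}
Let $\V\in K^\infty(M)$ be admissible. Then $d\Delta^{-1/2}$ is bounded on $L^p$ if and only if $dL^{-1/2}$ is, that is, if and only if
$$\|du-u\,d\log h\|_p\lesssim\|(\Delta+\V)^{1/2}u\|_p,\qquad\forall u\in W^{1,2}.$$
\end{Thm}

By Lemma \ref{tools}(c), $\V$ is also in the Kato class at infinity of $L$. By symmetry, it is therefore enough to prove one implication. For the rest of the section we assume that $R=d\Delta^{-1/2}$ is bounded on $L^p$. The operator
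$$A=R^*h^2R$$
is then bounded on $L^p$. It is invertible on $L^2$, since $A\geq\inf h^2$.

\begin{Lem}\label{singular}
There is no sequence $(f_n)$ in $L^p$ such that $\|f_n\|_p=1$, $f_n\to0$ weakly, and $\|Af_n\|_p\to0$.
\end{Lem}

We first deduce the theorem from the lemma.

\begin{proof}[Proof of Theorem \ref{alternative}]
By Lemma \ref{singular} and reflexivity, every bounded sequence of $L^p$ whose image under $A$ converges has a convergent subsequence. The same is true in $L^2\cap L^p$, because $A$ is invertible on $L^2$. Thus on each of these two spaces, $A$ has closed range and finite-dimensional kernel.

For $0\leq t\leq1$, the function $1-t+th\sim1$ is a solution for the potential $th\V/(1-t+th)\in K^\infty(M)$. So $R^*(1-t+th)^2R$ is a norm-continuous path of semi-Fredholm operators from $I$ to $A$. The index is constant along such a path \cite[Theorem IV.5.17]{K}, hence $A$ has index $0$ on both spaces. On $L^2\cap L^p$ it is injective, and so bijective. Its range in $L^p$ is then dense, so it is bijective on $L^p$ as well. In particular,
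\begin{equation}\label{inverse}
\|f\|_p\lesssim\|Af\|_p,\qquad\forall f\in L^2.
\end{equation}

Next, for $u\in W^{1,2}$, Theorem \ref{green}(ii), Lemma \ref{duality}(i) and \eqref{Hq} give
$$\|L^{1/2}u\|_q\lesssim\|H^{1/2}(hu)\|_q\lesssim\|d(hu)\|_q\lesssim\|du\|_q\lesssim\|\Delta^{1/2}u\|_q.$$
Let $v\in W^{1,2}$ and $f=\Delta^{1/2}v$. For every $u\in W^{1,2}$,
$$\int Af\,\Delta^{1/2}u=\int h^2dv\cdot du=\int h^2L^{1/2}v\,L^{1/2}u\lesssim\|L^{1/2}v\|_p\|\Delta^{1/2}u\|_q.$$
By \eqref{trunc}, $\|Af\|_p\lesssim\|L^{1/2}v\|_p$. With \eqref{inverse}, we conclude that $\|dv\|_p\lesssim\|f\|_p\lesssim\|L^{1/2}v\|_p$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{singular}]
Suppose that such a sequence exists. By Lemma \ref{duality}(ii), there are $u_n\in C_0^\infty$ with $\|du_n-Rf_n\|_p\to0$. Then
\begin{equation}\label{seq}
\liminf\|du_n\|_p>0,\qquad du_n\to0\mbox{ weakly in }L^p,\qquad\|\Pi(h^2du_n)\|_p\to0.
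\end{equation}
These properties persist if we add to $u_n$ a test function whose differential tends to $0$ in $L^p$.

\medskip

\noindent{\em Step 1: moving the supports to infinity.} Let $c_n$ be the mean value of $u_n$ on $\Omega_0$. By the Poincar\'e inequality and Rellich's theorem on each $\Omega_j$, $u_n-c_n\to0$ in $L^p_\loc$. If $M$ is $p$-hyperbolic, $c_n$ is the value at $du_n$ of a bounded linear form on $L^p$, so $c_n\to0$. If $M$ is $p$-parabolic, we subtract $c_n\zeta_n$ from $u_n$, where $\zeta_n\in C_0^\infty$ equals $1$ on $\Omega_n$ and $|c_n|\|d\zeta_n\|_p\to0$. In both cases, we may assume that $u_n\to0$ in $L^p_\loc$.

The equation $d^*(h^2du_n)=d^*\Pi(h^2du_n)$ has continuous coefficients. By the interior $W^{1,p}$ estimate,
$$\|du_n\|_{L^p(\Omega_j)}\leq C_j\big(\|\Pi(h^2du_n)\|_p+\|u_n\|_{L^p(\Omega_{j+1})}\big)\underset{n\to\infty}{\longrightarrow}0.$$
Let $\chi_n\in C_0^\infty$ be equal to $1$ near $\overline{\Omega}_n$. After replacing $(u_n)$ by a subsequence, $\|d(\chi_nu_n)\|_p\to0$. So we may assume that $u_n\in C_0^\infty(M\setminus\overline{\Omega}_n)$.

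\medskip

\noindent{\em Step 2: an estimate at infinity.} Let $h_n=h+G(\one_{\Omega_n^*}\V h)$. Then $\Delta h_n=-\one_{\Omega_n}\V h$, and $h_n\to h$ uniformly because $\V\in K^\infty(M)$. For large $n$, $h_n\sim1$, and \eqref{Hq} gives $\|d(\psi/h_n)\|_q\lesssim\|d\psi\|_q$. Here and below, the constants do not depend on $n$.

Let $u\in C_0^\infty(M\setminus\overline{\Omega}_n)$ and $\psi\in C_0^\infty(M)$. Since $u\Delta h_n=0$, identity \eqref{ident} reads
$$\int d(h_nu)\cdot d\psi=\int h_n^2du\cdot d(\psi/h_n)=\int\Pi(h_n^2du)\cdot d(\psi/h_n).$$
By Lemma \ref{duality},
$$\|d(h_nu)\|_p\lesssim\|\Pi(h_n^2du)\|_p\lesssim\|du\|_p.$$
In particular $\|u\,dh_n\|_p\lesssim\|du\|_p$. This inequality extends to functions of $W^{1,p}$ with compact support in $M\setminus\overline{\Omega}_n$, and we apply it to $h_nu$. We obtain
$$\|du\|_p\lesssim\|d(h_nu)\|_p+\|h_nu\,dh_n\|_p\lesssim\|d(h_nu)\|_p\lesssim\|\Pi(h_n^2du)\|_p.$$
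For $u=u_n$, this gives
$$\|du_n\|_p\lesssim\|\Pi(h^2du_n)\|_p+\|h_n^2-h^2\|_\infty\|du_n\|_p,$$
which contradicts \eqref{seq}.
\end{proof}

\section{Riesz transform with potential}

We can now state our main result.

\begin{Thm}\label{main}
Let $\V$ be a potential such that $(\Delta+\V)h=0$ for some $h\sim1$. Assume that one of the following holds:
\begin{enumerate}
\item[(a)] $\V\in K^\infty(M)$.
\item[(b)] $M$ satisfies \eqref{D} and \eqref{UE}.
\end{enumerate}
Let $2<p<\infty$. Then $d(\Delta+\V)^{-1/2}$ is bounded on $L^p$ if and only if $d\Delta^{-1/2}$ is bounded on $L^p$ and
\begin{equation}\label{hardy_h}
\|u\,dh\|_p\lesssim\|du\|_p,\qquad\forall u\in C_0^\infty.
\end{equation}
If $\V$ is Green-bounded, in particular in case {\em(a)}, then \eqref{hardy_h} can be replaced by \eqref{Fp}, and $d(\Delta+\V)^{-1/2}$ is of weak type $(1,1)$ and bounded on $L^r$ for all $1<r\leq2$.
\end{Thm}

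For potentials that decay fast enough, the criterion becomes geometric.

\begin{Cor}\label{compact}
Let $M$ be non-parabolic, and let $\V\not\equiv0$ be subcritical, bounded and compactly supported. For $2<p<\infty$, $d(\Delta+\V)^{-1/2}$ is bounded on $L^p$ if and only if $d\Delta^{-1/2}$ is bounded on $L^p$ and $M$ is $p$-hyperbolic.
\end{Cor}

Following \cite{Dev}, let $L^s_V=L^s\big(M,\frac{d\mu(x)}{V(x,1)}\big)$.

\begin{Cor}\label{lebesgue}
Assume \eqref{D} and \eqref{UE}, and let $2<p<\infty$ be such that
\begin{equation}\label{cap}
\mathrm{Cap}_p(B(x,1))\gtrsim V(x,1),\qquad\forall x\in M.
\end{equation}
Let $\V\in L^{s_1}_V\cap L^{s_2}_V$ be subcritical, where $1\leq s_1<\frac p2$ and $\frac\nu2<s_2<\infty$. Then $d(\Delta+\V)^{-1/2}$ is bounded on $L^p$ if and only if $d\Delta^{-1/2}$ is.
\end{Cor}

\begin{Rem}\label{recover}
Consider the setting of \cite[Theorem 7.8]{Dev}, with $\V\not\equiv0$, but drop the assumption that $d\Delta^{-1/2}$ is bounded on $L^{p_0}$ for some $p_0>\nu$. The hypotheses of Corollary \ref{lebesgue} hold for all $p<\kappa$ close to $\kappa$. For $p\geq\kappa$, $M$ is $p$-parabolic, so $d(\Delta+\V)^{-1/2}$ is unbounded by Lemma \ref{necessary}. Hence the range of boundedness is $(1,\kappa)$ {\em if and only if} $d\Delta^{-1/2}$ is bounded on $L^p$ for all $2<p<\kappa$. This includes $\R^n\sharp\R^n$, $n\geq3$, where the dropped assumption fails.
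\end{Rem}

\begin{Exa}
The manifold $(\R^3\times S^1)\sharp\R^4$ is not doubling. It is $p$-hyperbolic for $p<4$, and $d\Delta^{-1/2}$ is bounded on $L^r$ exactly for $1<r<3$ \cite{HS}. For the potentials of Corollary \ref{compact}, the range is thus $(1,3)$, although $\kappa=4$.

On $\R^3$, the function $h=2+\frac{\sin|x|}{|x|}$ is a solution for $\V=-\frac{\sin|x|}{2|x|+\sin|x|}$. This potential decays only like $|x|^{-1}$, and is not Green-bounded. Since $|dh|\lesssim|x|^{-1}$, the classical Hardy inequality and case (b) show that for $p>2$, $d(\Delta+\V)^{-1/2}$ is bounded on $L^p$ if and only if $p<3$.
\end{Exa}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{necessary}, \eqref{hardy_h} is necessary. So we assume it, and show that $dH^{-1/2}$ is bounded on $L^p$ if and only if $d\Delta^{-1/2}$ is. In case (a), this follows from Lemma \ref{necessary} and Theorem \ref{alternative}. In case (b), both $\mu$ and $h^2\mu$ satisfy \eqref{D}, \eqref{UE} and \eqref{hardy_h}. By Proposition \ref{hardy_pot}, $|dh|\Delta^{-1/2}$ and $|dh|L^{-1/2}$ are bounded on $L^p$, and Theorem \ref{compare} applies. The last sentence of the theorem is contained in Theorem \ref{green}.
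\end{proof}

\begin{proof}[Proof of Corollary \ref{compact}]
The potential is in $K^\infty(M)$, hence admissible. Since $\V\not\equiv0$, $h$ is not constant, so \eqref{hardy_h} implies that $M$ is $p$-hyperbolic. Conversely, if $M$ is $p$-hyperbolic, then $|\V|^{1/2}$ satisfies \eqref{Hp}. We conclude by Theorems \ref{green}(iii) and \ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lebesgue}]
Fix $x\in M$, and let $V_j=V(x,2^j)$. We test the capacity with the finite sums $\sum_{j\geq0}c_j\theta_{2^j}(x,\cdot)$, where $c_j\geq0$ and $\sum c_j=1$. By \eqref{cap} and \eqref{D}, $V_0\lesssim\sum c_j^p2^{-jp}V_j$. Optimizing in $(c_j)$, we get, uniformly in $x$,
\begin{equation}\label{volume}
\sum_{j\geq0}2^{jq}V_j^{1-q}\lesssim V_0^{1-q}.
\end{equation}
In particular $V(x,t)\gtrsim t^pV(x,1)$ for $t\geq1$. Hence $p\leq\nu$, and $M$ is non-parabolic by \eqref{UE}.

For $0<\sigma\leq s$, Jensen's inequality and \eqref{UE} give
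\begin{equation}\label{heatV}
\|e^{-t\Delta}|\V|^\sigma\|_\infty\lesssim\Big(\sup_z\frac{V(z,1)}{V(z,\sqrt t)}\Big)^{\sigma/s}\|\V\|_{L^s_V}^\sigma.
\end{equation}
The supremum is $\lesssim t^{-\nu/2}$ for $t\leq1$, and $\lesssim t^{-p/2}$ for $t\geq1$. Taking $\sigma=1$ and integrating in $t$, we find
$$\|G|\V|\|_\infty\lesssim\|\V\|_{L^{s_1}_V}+\|\V\|_{L^{s_2}_V}.$$
Applied to $\one_{\Omega_n^*}\V$, this shows that $\V\in K^\infty(M)$, as in \cite[Proposition 6.7]{Dev}. So $\V$ is admissible. By \eqref{RR} and Theorems \ref{green}(iii) and \ref{main}, it is now enough to prove that $|\V|^{1/2}\Delta^{-1/2}$ is bounded on $L^p$.

Let $f\geq0$. For $t\leq1$, \eqref{heatV} with $\sigma=p/2$ and $s=s_2$ gives
$$\||\V|^{1/2}e^{-t\Delta}f\|_p\leq\Big(\int|\V|^{p/2}e^{-t\Delta}f^p\Big)^{1/p}\lesssim t^{-\frac{\nu}{4s_2}}\|f\|_p,$$
which is integrable on $(0,1)$ against $t^{-1/2}dt$. For large times, let $m_j$ be the mean value of $f$ on $B(x,2^j)$. By \eqref{D} and connectedness, the annulus $B(x,2^j)\setminus B(x,2^{j-1})$ has measure $\sim V_j$. So $\sum V_jm_j^p\lesssim\|\mathcal Mf\|_p^p\lesssim\|f\|_p^p$. By \eqref{UE}, H\"older's inequality and \eqref{volume},
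$$\int_1^\infty e^{-t\Delta}f(x)\,\frac{dt}{\sqrt t}\lesssim\sum_{j\geq0}2^jm_j\lesssim V(x,1)^{-1/p}\|f\|_p.$$
Since $s_1<p/2<s_2$, we have $\V\in L^{p/2}_V$, and the proof is complete.
\end{proof}

\section{A counterexample}

In this last section, we show that in case (a) of Theorem \ref{main}, the class $K^\infty(M)$ cannot be replaced by that of small Green-bounded potentials.

\begin{Thm}\label{counter}
Let $2<p<\infty$ and $\varepsilon>0$. Each of the following situations occurs on some Cartan-Hadamard surface of bounded curvature, endowed with its Riemannian measure, for a smooth admissible potential satisfying $\|G|\V|\|_\infty<\varepsilon$ and \eqref{hardy_h}:
\begin{enumerate}
\item[(i)] $\V\leq0$, $d\Delta^{-1/2}$ is bounded on $L^p$, and $d(\Delta+\V)^{-1/2}$ is not.
\item[(ii)] $\V\geq0$, $d(\Delta+\V)^{-1/2}$ is bounded on $L^p$, and $d\Delta^{-1/2}$ is not.
\end{enumerate}
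\end{Thm}

\begin{proof}
{\em Step 1: the surface.} For $\alpha>0$, let $M=\R\times(0,\pi)$ with the metric
$$\rho^2(dx^2+dt^2),\qquad\rho=\frac{c}{\sin t},\qquad c=\cosh(\alpha x).$$
This is $c^2$ times the hyperbolic metric of the strip, so it is complete. The function $c$ is Lipschitz on $M$, and the curvature equals $-c^{-2}(1+\alpha^2c^{-2}\sin^2t)$. With $|\cdot|_e$ the Euclidean norm,
$$\|du\|_r^r=\iint|du|_e^r\,c^{2-r}(\sin t)^{r-2}\,dx\,dt.$$
Let $u\in C_0^\infty$ and $1<r<\infty$. From $\int_0^\pi|u|^r(\sin t)^{-2}dt=\int_0^\pi\partial_t|u|^r\cot t\,dt$ and H\"older's inequality, we get
\begin{equation}\label{strip_hardy}
\|u/c\|_r\leq r\|du\|_r.
\end{equation}
There are cut-off functions tending to $1$ whose differentials are uniformly $O(1/c)$. So a smooth function $u$ with $du,u/c\in L^r$ is a limit of test functions for the norm $\|du\|_r+\|u/c\|_r$, by a sequence that does not depend on $r$.

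By \cite[Theorem A(i) and Remark 1.1]{He}, if $c$ is a positive Lipschitz function on a complete manifold and $\mathrm{Ric}\geq-Cc^{-2}$, then $\|\Delta^{1/2}u\|_q\lesssim\|du\|_q+\|u/c\|_q$ on $C_0^\infty$. With \eqref{strip_hardy}, this gives
\begin{equation}\label{strip_RR}
\|\Delta^{1/2}u\|_q\lesssim\|du\|_q,\qquad\forall u\in C_0^\infty.
\end{equation}

\medskip

\noindent{\em Step 2: the potential.} Let $v\in C_0^\infty(0,\pi)$ with $\|v\|_\infty$ small, and $\V=\rho^{-2}v(t)$. Then $H=\rho^{-2}(-\partial_x^2-\partial_t^2+v)$, and its bilinear form is
$$Q(u,\psi)=\iint(\partial_xu\,\partial_x\psi+\partial_tu\,\partial_t\psi+vu\psi)\,dx\,dt.$$
The supersolution $\frac12\|v\|_\infty t(\pi-t)$ shows that $\|G|\V|\|_\infty\leq\frac{\pi^2}8\|v\|_\infty<\varepsilon$, whatever $\alpha$ is. The solution $h=h(t)$ of $h''=vh$, $h(0)=1$, $h'(0)=0$ satisfies $h\sim1$ and $|dh|\lesssim1/c$. Thus $\V$ is admissible, and \eqref{hardy_h} follows from \eqref{strip_hardy}.

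Let $k^2$, with $k>0$, be the first Dirichlet eigenvalue of $-\partial_t^2+v$ on $(0,\pi)$, and let $\varphi$ be the corresponding eigenfunction. Set $\beta=(1-\frac2p)\alpha$, so that
$$c^{2-p}\sim e^{-p\beta|x|},\qquad c^{2-q}\sim e^{q\beta|x|}.$$
We claim that $dH^{-1/2}$ is bounded on $L^p$ if $\beta<k$, and unbounded if $\beta>k$. This includes the case $v=0$, where $k=1$. The claim implies the theorem. Indeed, if $v\leq0$ and $v\not\equiv0$, then $k<1$, and we choose $\alpha$ so that $k<\beta<1$. If $v\geq0$ and $v\not\equiv0$, then $k>1$, and we choose $\alpha$ so that $1<\beta<k$.

\medskip

\noindent{\em Step 3: the case $\beta<k$.} Let $\omega$ be a smooth $1$-form with compact support. Let $\psi$ be the finite energy solution of the Euclidean Dirichlet problem in the strip
$$(-\partial_x^2-\partial_t^2+v)\psi=-\mathrm{div}_e\,\omega.$$
Then $Q(u,\psi)=\int du\cdot\omega$ for all $u\in W^{1,2}$. The map $\omega\mapsto d\psi$ is bounded on $L^2$. Since the boundary is flat and $v$ is smooth, it is a Calder\'on-Zygmund operator on the closed Euclidean strip. Expanding in eigenfunctions of $-\partial_t^2+v$ shows that its kernel is $O(e^{-k|x-x'|})$ for $|x-x'|\geq1$, and that
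\begin{equation}\label{psi}
|\psi|/\sin t+|d\psi|_e\leq C_\omega e^{-k|x|}.
\end{equation}
As $-1<q-2<q-1$, the weight $w=(\sin t)^{q-2}$ is in the Muckenhoupt class $A_q$. Hence, on the rectangles $S_i=[i,i+1]\times(0,\pi)$,
$$\|d\psi\|_{L^q(S_i,\,w\,dx\,dt)}\lesssim\sum_{j\in\mathbb Z}e^{-k|i-j|}\|\omega\|_{L^q(S_j,\,w\,dx\,dt)},$$
with Euclidean norms on forms. We multiply by $e^{\beta|i|}$ and take $\ell^q$ norms. Since $\beta<k$, Young's inequality gives $\|d\psi\|_q\lesssim\|\omega\|_q$ on $M$.

By \eqref{psi} and Step 1, there are $\psi_n\in C_0^\infty$ with $d\psi_n\to d\psi$ and $\psi_n/c\to\psi/c$ in $L^2\cap L^q$. By Theorem \ref{green}(ii) and \eqref{strip_RR}, $\|H^{1/2}\psi_n\|_q\lesssim\|d\psi_n\|_q$. Therefore, for $u\in W^{1,2}$,
$$\int du\cdot\omega=\lim_nQ(u,\psi_n)\lesssim\|H^{1/2}u\|_p\|\omega\|_q,$$
and $dH^{-1/2}$ is bounded on $L^p$.

\medskip

\noindent{\em Step 4: the case $\beta>k$.} Suppose that $dH^{-1/2}$ is bounded on $L^p$. For $g\in L^2\cap L^q$, let $\psi_Y=\int_0^Ye^{-yH^{1/2}}g\,dy$. By Theorem \ref{green}(i), $\psi_Y\in W^{1,2}\cap W^{1,q}$ and $\|d\psi_Y\|_q\lesssim\|g\|_q$. Moreover $Q(u,\psi_Y)\to\int g\,H^{1/2}u$ as $Y\to\infty$. Consequently, for $u\in C_0^\infty$,
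\begin{equation}\label{apriori}
\|du\|_p\lesssim\|H^{1/2}u\|_p\lesssim\sup\{Q(u,\psi)\,:\,\psi\in C_0^\infty,\ \|d\psi\|_q\leq1\}.
\end{equation}
The function $u_0=e^{kx}\varphi(t)$ solves $(\Delta+\V)u_0=0$. Since $k<\beta$, both $du_0$ and $u_0/c$ are in $L^p$. Let $u_n\in C_0^\infty$ approximate $u_0$ as in Step 1. By $|\V|\lesssim c^{-2}$ and \eqref{strip_hardy},
$$Q(u_n,\psi)=Q(u_n-u_0,\psi)\lesssim\big(\|d(u_n-u_0)\|_p+\|(u_n-u_0)/c\|_p\big)\|d\psi\|_q.$$
Then \eqref{apriori} gives $du_0=0$, a contradiction.
\end{proof}

\end{document}
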